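\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\Gray}{\mathbf{Gray}}
\newcommand{\GCat}{\mathbf{Gray}\text{-}\mathbf{Cat}}
\newcommand{\FCat}{\mathcal{F}\text{-}\mathbf{Cat}}
\newcommand{\Ps}{\mathbf{Ps}}
\newcommand{\Tas}{\mathbf{Tas}}
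\newcommand{\LS}{\mathbf{LSharp}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osh}{\otimes_{\sharp}}

\title[A monoidal closed structure and semi-strict $4$-categories]{A symmetric monoidal closed structure on $\mathbf{Gray}$-categories with free $1$-cells, and semi-strictification of weak $4$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that Miranda's semi-strictly generated closed structure on $\GCat$ becomes symmetric monoidal closed once decompositions of $1$-cells are kept as data. The resulting category $\F$ is a symmetric monoidal model category, Quillen equivalent to $\GCat$, and its tensor product is triequivalent to the cartesian product. We use it to prove a coherence theorem in dimension four. Every weak $4$-category, in the sense of Segal categories or enriched $\infty$-categories, is equivalent to a $4$-tas in the sense of Crans, and hence to a category enriched over the semi-strictly generated closed structure. Moreover $4$-teisi, $\F$-enriched categories, the left-sharp $4$-categories of Bourke and Lobbia, and weak $4$-categories all have the same homotopy theory. As a corollary, both hexagonators of a braided monoidal bicategory can be made identities at once.
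\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

The $\Gray$ tensor product of $2$-categories is useful for two reasons. It is part of a symmetric monoidal closed model structure \cite{Lack2}, and the categories enriched over it are general enough to capture all tricategories \cite{GPS}. One would like a base with both properties one dimension higher.

Crans defined a tensor product of $\Gray$-categories \cite{CransTensor} and proposed $4$-teisi as the corresponding semi-strict $4$-categories \cite{CransTas}. His product is not closed, and Bourke and Gurski showed that $\GCat$ admits no monoidal model structure \cite{BGObstruction}. Miranda \cite[Theorem 4.2.4]{Miranda} constructed a closed structure on $\GCat$ whose homs $[\A,\B]_{\mathrm{ssg}}$ contain the composites of semi-strict trinatural transformations. It is not monoidal, and its enriched categories do not appear to form a locally presentable category \cite[Remark 4.2.5]{Miranda}.

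Bourke and Lobbia instead constructed closed skew monoidal structures \cite{BL1,BL2}. In \cite{BL3} they obtain from these a symmetric monoidal closed structure on the homotopy category of $\GCat$, and a hierarchy of semi-strict $4$-categories in which the $4$-teisi are the strictest. They also take a first step towards coherence by replacing pseudomaps with strict ones. To our knowledge, none of these notions has been shown to capture all weak $4$-categories. Chanavat and Hadzihasanovic \cite{CH} have a semi-strictification theorem in all dimensions, but for a different kind of model, in which units remain weak.

\subsection{Our contributions}

Let $\F$ be the category of $\Gray$-categories whose underlying category is free, with those $\Gray$-functors which send generating $1$-cells to generating $1$-cells or identities. Theorems \ref{closed} and \ref{model} show that $\F$ is a combinatorial symmetric monoidal model category, Quillen equivalent to $\GCat$. Its tensor product $\A\boxtimes\B$ is triequivalent to $\A\times\B$ for all $\A$ and $\B$. Its internal hom is the semi-strictly generated hom in which each morphism remembers a decomposition. Thus the closed structure of \cite{Miranda} acquires a tensor product, a symmetry and a compatible model structure.

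Theorem \ref{main} shows that this base is general enough. All three functors in
$$\{4\text{-teisi}\}\longrightarrow\{\text{left-sharp }4\text{-categories}\}\longleftarrow\FCat\longrightarrow\{\text{weak }4\text{-categories}\}$$
are equivalences of homotopy theories. In particular, every weak $4$-category is functorially equivalent to a $4$-tas. It is therefore equivalent to an object of each class in the hierarchy of \cite{BL3}, and to a category enriched over the closed structure of \cite{Miranda}. Corollary \ref{braided} applies this to braided monoidal bicategories, strengthening \cite[Theorem 6.0.2]{Miranda}.

Here a weak $4$-category is a Segal category in $\Gray$-categories, in the style of Tamsamani and Simpson \cite{Simpson}. Remark \ref{infinity} explains why this agrees with the notion of Gepner and Haugseng \cite{GH}. We make no comparison with Trimble's algebraic tetracategories.

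Several ideas are borrowed. The category $\F$ and its model structure are three-dimensional analogues of Campbell's flexible $2$-categories \cite{Campbell}, and the associated comonad goes back to Gohla \cite{Gohla}. Obtaining a tensor product's top cells from the cartesian product follows \cite{BGFactorisation}. The lattice paths of Subsection \ref{sub:crans} are those of \cite{BB}, and the rewriting argument of Subsection \ref{sub:thin} is of the kind developed in \cite{FM}. Miranda announces in \cite{Miranda} a better behaved base for enrichment, developed in \cite[Chapter 3]{MirandaThesis}. We have not compared it with $\F$, and we claim no priority for the idea of keeping track of generating $1$-cells.

\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:prelim} fixes the notions of binary map and of four-dimensional category.
\item Section \ref{sec:data} constructs $\A\boxtimes\B$ and proves that it is triequivalent to $\A\times\B$. This is the only place where a substantial three-dimensional calculation is needed.
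\item Section \ref{sec:axioms} deduces the monoidal, closed and model category axioms.
\item Section \ref{sec:skew} compares $\boxtimes$ with the left-sharp skew monoidal structure.
\item Section \ref{sec:strict} proves the semi-strictification theorem and its corollaries.
\item Section \ref{sec:app} contains two facts about Segal categories.
\end{itemize}

\begin{notation}
We write $\otimes$ for the pseudo $\Gray$ tensor product of $2$-categories and $\Gray(\mathcal K,\mathcal L)$ for its internal hom. In a $\Gray$-category, a dot denotes composition or whiskering along an object, $\circ$ denotes composition of $2$-cells along a $1$-cell, and $\Sigma(\psi,\phi)$ denotes an interchanger.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{$\Gray$-categories and sesquicategories}

Call a $\Gray$-functor \emph{cartesian} if it is bijective on the $3$-cells between each parallel pair of $2$-cells. Lack's model structure on $\GCat$ \cite{Lack3} is combinatorial, and every object is fibrant. Its weak equivalences are the triequivalences, and these are cartesian. Its trivial fibrations are the cartesian $\Gray$-functors which are surjective on objects and full on $1$-cells and $2$-cells.

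Write $|\A|$ for the underlying sesquicategory of $\A$. The functor $|-|$ has a right adjoint, which inserts exactly one $3$-cell between each parallel pair of $2$-cells. We call the resulting $\Gray$-categories \emph{chaotic}. The \emph{funny product} $D\star E$ of sesquicategories is universal for families of sesquifunctors $F(d,-)$ and $F(-,e)$ which agree on objects.

\begin{remark}\label{principle}
Given a sesquifunctor $u:D\to|\C|$, we may \emph{pull back $3$-cells}, declaring a $3$-cell $\phi\Rrightarrow\psi$ to be a $3$-cell $u\phi\Rrightarrow u\psi$. This makes $D$ a $\Gray$-category and $u$ a cartesian $\Gray$-functor.

If $H:\B\to\C$ is cartesian, then a $\Gray$-functor $\A\to\B$ is the same as a sesquifunctor $v:|\A|\to|\B|$ together with a $\Gray$-functor $\A\to\C$ extending $|H|v$. In particular, two $\Gray$-functors into $\B$ are equal if they agree on $2$-cells and agree after composition with $H$.
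\end{remark}

A \emph{congruence} on $\A$ is a class $\Theta$ of invertible $3$-cells which contains the identities and is closed under inverses, composition, and whiskering by $1$-cells and $2$-cells. It is \emph{thin} if every endomorphism in $\Theta$ is an identity.

\begin{lemma}\label{quotient}
If $\Theta$ is thin, then the universal $\Gray$-functor $\A\to\A/\Theta$ sending $\Theta$ to identities is a trivial fibration, bijective on objects and $1$-cells.
\end{lemma}

\begin{proof}
Identify $2$-cells joined by a member of $\Theta$, and identify $3$-cells which differ by composition on either side with members of $\Theta$. By thinness, a class of $3$-cells has exactly one representative between any chosen representatives of its source and target. Compositions descend by the closure properties of $\Theta$, and interchangers descend by their naturality.
\end{proof}

We also use the coherent form of Newman's lemma.

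\begin{lemma}\label{newman}
Consider a directed graph with no infinite directed path, and a map from it to a groupoid. Suppose that any two edges with a common source extend to directed paths with the same target and the same value. Then every closed zigzag has the value of an identity.
\end{lemma}

\begin{proof}
By well-founded induction, all maximal directed paths from a vertex $v$ have the same target and the same value $n_v$. An edge $v\to w$ therefore has value $n_w^{-1}n_v$.
\end{proof}

\begin{definition}
The generating morphisms of a free category are its \emph{atoms}. The objects of $\F$ are the $\Gray$-categories with free underlying category. Its morphisms are the $\Gray$-functors sending atoms to atoms or identities.
\end{definition}

The category $\F$ is the pseudo-pullback of the underlying category functor $\GCat\to\mathbf{Cat}$ and the free category functor on reflexive graphs. Both are left adjoints, so $\F$ is locally presentable \cite{Bird}.

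The inclusion $\F\to\GCat$ has a right adjoint $Q$. The $1$-cells of $Q\C$ are paths of non-identity $1$-cells of $\C$, and the $2$-cells and $3$-cells between two paths are those between their composites. The counit $\varepsilon:Q\C\to\C$ is a trivial fibration, so the unit is a triequivalence.

\subsection{Transfors and binary maps}

For trinatural transformations, trimodifications and perturbations we use the definitions and the names of axioms in \cite[Section 8]{Miranda}. Following \cite{BL3}, we read strictness conditions as applying to whole adjoint equivalences.
\begin{itemize}
\item A trinatural transformation is \emph{unital} if its unitors are identities and its adjoint equivalence at each identity $1$-cell is the identity.
\item It is \emph{semi-strict} if moreover its compositors are identities and its adjoint equivalence at $g'g$ is the composite of those at $g'$ and $g$.
\end{itemize}
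Let $\Ps(\B,\C)$ be the $\Gray$-category of $\Gray$-functors, unital trinatural transformations, trimodifications and perturbations. Then $[\B,\C]_{\mathrm{ssg}}$ is its locally full sub-$\Gray$-category on the composites of semi-strict transformations. By the perturbation axiom, a perturbation with identity components is an identity.

\begin{definition}
A \emph{binary map} $F:\A,\B\to\C$ is a $\Gray$-functor $\A\to\Ps(\B,\C)$. For $f:a\to a'$ and $g:b\to b'$ we write
$$\rho_{f,g}:F(f,b').F(a,g)\Rightarrow F(a',g).F(f,b)$$
for the component of $Ff$ at $g$, and $\rho^*_{f,g}$ for its adjoint.
\begin{enumerate}
\item $F$ is a \emph{Crans map} if every $Ff$ is semi-strict and every adjoint equivalence $\rho_{f,g}\dashv\rho_{f,g}^*$ has identity unit and counit.
\item For $\A,\B\in\F$, the map $F$ is \emph{atomic} if $Ff$ is semi-strict for every atom $f$.
\end{enumerate}
\end{definition}

Maps of either kind take values in $[\B,\C]_{\mathrm{ssg}}$. We use the following two results.
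\begin{itemize}
\item \cite{BL1} There is a closed skew monoidal structure $(\GCat,\osh,\one)$ with internal hom $\Ps$, called the \emph{left-sharp} structure. Thus $\A\osh\B$ represents binary maps. The associator $\alpha:(\A\osh\B)\osh\C\to\A\osh(\B\osh\C)$ need not be invertible. The unit constraints are invertible, because $\Ps(\one,\C)\cong\C$ and the objects of $\Ps(\B,\C)$ are the $\Gray$-functors.
\item \cite[Proposition 5.0.2]{Miranda} The inclusions $[\B,\C]_{\mathrm{ssg}}\to\Ps(\B,\C)$ form a normal closed functor.
\end{itemize}
For each tensor product in this paper, the maps $\A\to\one$ and $\B\to\one$ induce a \emph{projection} $\pi$ to $\A\times\B$.

\subsection{Four-dimensional categories}

\begin{definition}
A \emph{left-sharp $4$-category} is a category $\sC$ enriched over $(\GCat,\osh,\one)$. So it has identities and compositions $m:\sC(y,z)\osh\sC(x,y)\to\sC(x,z)$, satisfying the unit laws and $m(m\osh1)=m(1\osh m)\alpha$. It is a \emph{$4$-tas} if its compositions are Crans maps. With enriched functors, these form categories $\Tas\subseteq\LS$.
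\end{definition}

This is the description of Crans's $4$-teisi given in \cite{BL3}, as sharp $4$-categories satisfying an invertibility condition. A category enriched over the closed structure of \cite{Miranda} is a left-sharp $4$-category whose compositions take values in the semi-strictly generated homs. Every $4$-tas is one.

For a set $S$, let $\Delta_S$ be the category whose objects are sequences $(x_0,\dots,x_n)$ in $S$, and whose morphisms are monotone maps respecting the labels. A monotone map is \emph{active} if it preserves both endpoints, and \emph{inert} if it is the inclusion of an interval. Every monotone map factors uniquely as an active map followed by an inert one.

\begin{definition}
A \emph{Segal category}, or \emph{weak $4$-category}, with set of objects $S$ is a functor $X:\Delta_S^{\mathrm{op}}\to\GCat$ such that each $X(x)$ is terminal and the Segal maps
$$X(x_0,\dots,x_n)\to X(x_{n-1},x_n)\times\dots\times X(x_0,x_1)$$
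are triequivalences. A morphism consists of a function on objects and a natural transformation over it. These form a category $\Seg$.
\end{definition}

In each category of four-dimensional structures, a \emph{weak equivalence} is a morphism which is bijective on objects and a triequivalence on homs. A functor preserving weak equivalences is a \emph{homotopy equivalence} if there is another in the opposite direction, such that both composites are joined to identities by zigzags of natural weak equivalences. A homotopy equivalence induces an equivalence of $\infty$-categorical localisations, and hence of any corresponding further localisations, such as those at the Dwyer--Kan equivalences.

\section{The data of the monoidal structure}\label{sec:data}

\subsection{Crans maps}\label{sub:crans}

We first rewrite Crans maps in terms of the monoidal category $\Gray$, so that they can be handled without pasting diagrams.

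\begin{lemma}\label{unpack}
A Crans map $\A,\B\to\C$ amounts to $\Gray$-functors $F(a,-)$ and $F(-,b)$ agreeing on objects, together with strictly invertible pseudonatural transformations
$$\rho:F(-,b').F(a,-)\Rightarrow F(a',-).F(-,b)$$
between $2$-functors $\A(a,a')\otimes\B(b,b')\to\C(F(a,b),F(a',b'))$, subject to the following conditions.
\begin{itemize}
\item[(C1)] $\rho_{1_a,-}$ and $\rho_{-,1_b}$ are identity transformations.
\item[(C2)] The following hold as equations of pseudonatural transformations in all three variables.
\begin{align*}
\rho_{f'f,g}&=(\rho_{f',g}.F(f,b))\circ(F(f',b').\rho_{f,g}),\\
\rho_{f,g'g}&=(F(a',g').\rho_{f,g})\circ(\rho_{f,g'}.F(a,g)).
\end{align*}
\item[(C3)] $\Sigma(\rho_{f',g'},\rho_{f,g})$ is an identity whenever $f'f$ and $g'g$ are defined.
\end{itemize}
\end{lemma}

\begin{proof}
A pseudonatural transformation out of $\mathcal K\otimes\mathcal L$ is a $1$-cell of $\Gray(\mathcal K,\Gray(\mathcal L,-))$. It is determined by its components at objects and at $1$-cells in each variable separately. With this in mind the two lists of data and axioms match as follows, where $\phi$ is a $2$-cell of $\A$.
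\begin{itemize}
\item Evaluation at $b$ gives $F(-,b)$. Perturbations are determined by their components, so this accounts for the action of $F$ on $3$-cells and for all equations between the resulting perturbations.
\item The local pseudonatural transformation of $Ff$ is $\rho_{f,-}$. The $3$-cell components of $F\phi$ give $\rho_{\phi,-}$, which is a modification by the local modification condition. Preservation of composite and identity $2$-cells by $F$, together with the perturbation axiom, is pseudonaturality of $\rho$ in the first variable.
\item (C1) says that $F$ preserves identities, that $Ff$ is unital, and that $F\phi$ satisfies the unit law.
\item On objects, the second equation of (C2) allows the compositors of $Ff$ to be identities. At $2$-cells of $\B$ it gives the two whiskering laws for $Ff$, and at $\phi$ it gives the composition law for $F\phi$. The associativity and unit laws for $Ff$ are then automatic.
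\item The first equation of (C2) says that $F$ preserves whiskering of $2$-cells, and that $F(f'f)$ and $Ff'.Ff$ agree except possibly in their compositors. By \cite[Lemma 8.2.2]{Miranda}, the compositor of $Ff'.Ff$ is the interchanger in (C3) whiskered by invertible $2$-cells. It is therefore an identity exactly when (C3) holds. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{far}
Let $F$ be a Crans map, and let $w$ be the image of a $1$-cell of $|\A|\star|\B|$ from the target of $(f,g)$ to the source of $(f',g')$. Then $\Sigma(\rho_{f',g'}.w,\rho_{f,g})$ is an identity. The same holds if either $\rho$ is replaced by its inverse.
\end{lemma}

\begin{proof}
The interchanger with a composite is the pasting of the interchangers with its factors. So for invertible $2$-cells, if two of $\Sigma(\gamma_1,\delta)$, $\Sigma(\gamma_2,\delta)$ and $\Sigma(\gamma_2\circ\gamma_1,\delta)$ are identities, then so is the third. The same is true in the other variable, and this gives the last claim.

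We induct on the length of $w$ as a word, starting from (C3). Suppose $w=F(f'',b).w'$. By (C2), $\rho_{f'f'',g'}.w'$ is the composite of $\rho_{f',g'}.w$ with a left whiskering of $\rho_{f'',g'}.w'$. The inductive hypothesis applies to the first and last of these three cells, so the claim holds for the second. If $w=F(a,g'').w'$, use the other equation of (C2).
\end{proof}

\begin{theorem}\label{cranstensor}
For all $\Gray$-categories $\A$ and $\B$ there is a universal Crans map $\A,\B\to\W$, and the projection $\W\to\A\times\B$ is a triequivalence.
\end{theorem}

\begin{proof}
Let $\Delta_{\mathrm a}$ be the category of active maps. The $2$-categories
$$\A^{(m)}(a,a')=\coprod_{a=a_0,\dots,a_m=a'}\A(a_{m-1},a_m)\otimes\dots\otimes\A(a_0,a_1)$$
are contravariant in $[m]\in\Delta_{\mathrm a}$, by composing and inserting identities. Their colimit is $\A(a,a')$, since $[1]$ is initial in $\Delta_{\mathrm a}$.

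Let $\Sh(m,n)$ be the groupoid whose objects are the monotone lattice paths from $(0,0)$ to $(m,n)$, with exactly one arrow between any two. Regard it as a locally discrete $2$-category. It is covariant in $[m],[n]\in\Delta_{\mathrm a}$: an active map sends each step to a possibly empty sequence of steps in the same direction. Define
$$\W\big((a,b),(a',b')\big)=\int^{[m],[n]\in\Delta_{\mathrm a}}\Sh(m,n)\otimes\A^{(m)}(a,a')\otimes\B^{(n)}(b,b').$$
Composition is induced by the symmetry of $\otimes$, by concatenation in $\A^{(m)}$ and $\B^{(n)}$, and by concatenation of paths,
$$\Sh(m',n')\otimes\Sh(m,n)\to\Sh(m',n')\times\Sh(m,n)\to\Sh(m+m',n+n').$$
Since $\otimes$ is cocontinuous in each variable, this makes $\W$ a $\Gray$-category.

\emph{The Crans map.} The terms $(m,n)=(1,0)$ and $(0,1)$ give the partial $\Gray$-functors. The groupoid $\mathbb I=\Sh(1,1)$ is the free isomorphism, so the term $(1,1)$ gives $\rho$. The coend relations for $[1]\to[0]$ and $[1]\to[2]$ give functoriality of the partial functors, (C1) and (C2). Condition (C3) holds because $\Sh(2,2)$ is locally discrete.

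\emph{Universality.} Let $F:\A,\B\to\C$ be a Crans map. Fix a summand $\mathcal K$ of $\A^{(m)}(a,a')\otimes\B^{(n)}(b,b')$, and put $\mathcal L=\C(F(a,b),F(a',b'))$. A lattice path determines a $2$-functor $\mathcal K\to\mathcal L$: shuffle the factors as the path dictates, apply the partial functors, and compose. A \emph{flip} of a path across a unit square determines an invertible pseudonatural transformation, by whiskering $\rho$.

For two flips involving disjoint pairs of steps, the two composites are related by an invertible modification. Its components are whiskerings of the interchangers in Lemma \ref{far}. They are identities, so the two composites are equal. Orient the flips as $\rho$ is oriented. There is then no infinite sequence of flips, and distinct flips with the same source are disjoint. Any two paths are connected by flips, so Lemma \ref{newman} yields a functor $\Sh(m,n)\to\Gray(\mathcal K,\mathcal L)$.

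It suffices to check compatibility with the coend on paths and flips, for cofaces and codegeneracies. There it is functoriality of the partial functors, (C1) and (C2). To see that composition is preserved, we compare two $2$-functors out of $\Sh(m',n')\otimes\Sh(m,n)$. They agree on objects, and on flips in either variable, by construction. Both send interchangers to identities, by Lemma \ref{far}. Thus $F$ extends to a $\Gray$-functor $\W\to\C$.

The extension is unique. Indeed, the $2$-functor or transformation attached to a path or flip is a composite in $\W$ of those attached to the terms $(1,0)$, $(0,1)$ and $(1,1)$.

\emph{The projection.} The path through $(0,n)$ is natural in $[m]$ and $[n]$. Hence so is the unique isomorphism from the identity of $\Sh(m,n)$ to the constant functor at that path. This gives natural $2$-functors $\mathbb I\otimes\Sh(m,n)\to\Sh(m,n)$. On coends, they show that the map
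$$\W\big((a,b),(a',b')\big)\to\A(a,a')\otimes\B(b,b')$$
induced by $\Sh(m,n)\to\one$ has a section which is also an inverse up to pseudonatural isomorphism. On homs, $\pi$ is this map followed by the comparison from the $\Gray$ tensor product to the cartesian product, which is a biequivalence \cite{GPS,BGFactorisation}. Finally, $\pi$ is bijective on objects.
\end{proof}

We will not need any associativity property of $\W$.

\subsection{A thin congruence}\label{sub:thin}

\begin{proposition}\label{thin}
Let $\A\in\F$. Suppose that $|\A|$ is obtained from a sesquicategory $D$ by freely adjoining pairs of $2$-cells $r,r^*$, and that each pair forms an adjoint equivalence in $\A$ between paths of length two. Let $\Theta$ be the congruence generated by
\begin{itemize}
\item the units and counits of these adjoint equivalences, and
\item the interchangers $\Sigma(t'.w,t)$, where $t$ and $t'$ are adjoined cells and $w$ is a $1$-cell.
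\end{itemize}
Then $\Theta$ is thin.
\end{proposition}

\begin{proof}
Fix a hom-$2$-category, and put $r^{**}=r$. A \emph{letter} is either a $2$-cell of $D$ or a whiskered adjoined cell $v.t.u$. The \emph{position} of $v.t.u$ is the length of $u$. We rewrite composable words of letters by the following rules, each of which has an invertible $3$-cell as its value.
\begin{enumerate}
\item[(a)] Compose two adjacent letters from $D$, or delete an identity letter. The value is an identity.
\item[(b)] Delete adjacent letters $v.t.u$ and $v.t^*.u$. The value is a whiskered counit or inverse unit.
\item[(c)] If two adjacent letters are adjoined cells, and the position of the left one exceeds that of the right one by at least two, interchange them. The value is a whiskered interchanger or its inverse.
\end{enumerate}
Rules (a) and (b) shorten the word. Rule (c) does not change positions, because adjoined cells preserve length, and it reduces the number of pairs of positions occurring in decreasing order. So rewriting terminates.

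We verify the hypothesis of Lemma \ref{newman}. Steps on disjoint letters commute, by middle four interchange in the hom-$2$-category. Rule (a) overlaps only with itself, and there the category axioms apply. The other overlaps involve three letters.
\begin{itemize}
\item For two instances of (b), the results agree by a triangle identity.
\item For (b) and (c), a letter $y$ stands next to a cancelling pair, whose two letters have the same position. If $y$ can pass one of them, it can pass both. Doing so and then cancelling has the same value as cancelling at once, by naturality of the interchanger in the unit or counit.
\item For two instances of (c), all three pairs of positions differ by at least two. The two ways of reversing the three letters have the same value, by naturality of an interchanger in another interchanger.
\end{itemize}
Hence every closed zigzag has identity value.

Each whiskered generator of $\Theta$ is the value of a step (b) or (c), or of its inverse. By freeness, two words representing the same $2$-cell are joined by a zigzag of steps (a). So every endomorphism in $\Theta$ is the value of a closed zigzag.
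\end{proof}

\subsection{The tensor product}

Let $\A,\B\in\F$. An atomic binary map into $\C$ is a family of cells of $\C$ subject to equations. So there is a universal one, $\A,\B\to\A\boxtimes\B$, given by generators and relations.

\begin{proposition}\label{tensor}
Let $\A,\B\in\F$.
\begin{enumerate}
\item $|\A\boxtimes\B|$ is obtained from $|\A|\star|\B|$ by freely adjoining $\rho_{f,g}$ and $\rho^*_{f,g}$ for all atoms $f$ and $g$. In particular $\A\boxtimes\B\in\F$, with atoms $(f,b)$ and $(a,g)$.
\item Let $\Theta_{\A,\B}$ be the congruence of Proposition \ref{thin} for these adjoined cells. An atomic binary map is a Crans map if and only if the corresponding $\Gray$-functor sends $\Theta_{\A,\B}$ to identities.
\item The projection $\pi:\A\boxtimes\B\to\A\times\B$ is a triequivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1), it suffices to describe atomic binary maps into a chaotic $\C$. In such a $\C$, all three-dimensional data exist uniquely and satisfy every axiom. What remains is a sesquifunctor out of $|\A|\star|\B|$, together with the cells $\rho_{f,g}$ and $\rho^*_{f,g}$. These cells are multiplicative in $f$, and also in $g$ when $f$ is an atom. They are therefore freely determined by their values on pairs of atoms.

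For part (2), a Crans map sends $\Theta_{\A,\B}$ to identities by Lemma \ref{far}. Conversely, suppose an atomic map does so. Every adjoint equivalence $\rho_{f,g}\dashv\rho_{f,g}^*$ is a composite of whiskered generating ones. So its unit and counit are identities, as are all interchangers between such cells. By \cite[Lemma 8.2.2]{Miranda} and induction on the length of $f$, each $Ff$ has identity compositors. Since inverses are unique, $Ff$ is semi-strict.

By part (2), $(\A\boxtimes\B)/\Theta_{\A,\B}$ is the $\Gray$-category $\W$ of Theorem \ref{cranstensor}. Part (3) follows from that theorem, Proposition \ref{thin} and Lemma \ref{quotient}.
\end{proof}

Restricting an atomic binary map along morphisms of $\F$ gives another atomic binary map. So $\boxtimes$ is a functor $\F\times\F\to\F$.

\section{The axioms of the monoidal closed structure}\label{sec:axioms}

\subsection{Associativity, symmetry and the internal hom}

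\begin{definition}
For $\B,\C\in\F$, consider the following reflexive graph. Its vertices are the morphisms $\B\to\C$ of $\F$. Its edges are the semi-strict trinatural transformations whose $1$-cell components are atoms or identities. Let $\{\B,\C\}\in\F$ have the free category on this graph as its underlying category. Its $2$-cells and $3$-cells between two paths are those of $\Ps(\B,\C)$ between their composites.
\end{definition}

\begin{theorem}\label{closed}
The tensor product $\boxtimes$, unit $\one$ and internal hom $\{-,?\}$ make $\F$ a locally presentable symmetric monoidal closed category. Moreover:
\begin{enumerate}
\item The projections $\A_1\boxtimes\dots\boxtimes\A_n\to\A_1\times\dots\times\A_n$ are triequivalences.
\item For $\B\in\F$ and any $\Gray$-category $\C$, composing paths gives a trivial fibration $\{\B,Q\C\}\to[\B,\C]_{\mathrm{ssg}}$ which is bijective on objects.
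\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds for every bracketing, by Proposition \ref{tensor}(3) and induction. By Proposition \ref{tensor}(1), every bracketing also has the following underlying sesquicategory. Start from $|\A_1|\star\dots\star|\A_n|$. For each object $(a_1,\dots,a_n)$, each ordered pair $i\neq j$, and all atoms $f$ out of $a_i$ and $g$ out of $a_j$, freely adjoin a $2$-cell from the path `$g$ then $f$' to the path `$f$ then $g$'. The projection sends the adjoined cells to identities.

This description is invariant under rebracketing, permuting the factors, and inserting $\one$. We obtain associativity, symmetry and unit isomorphisms of sesquicategories over the cartesian product. They are natural and coherent, as one sees on generators. By part (1) and Remark \ref{principle}, they extend uniquely to isomorphisms of $\Gray$-categories, which are again natural and coherent.

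A morphism $\A\to\{\B,\C\}$ of $\F$ is a $\Gray$-functor $\A\to\Ps(\B,\C)$ which sends objects to vertices of the graph above and atoms to edges. Equivalently, it is an atomic binary map which sends each atom $(f,b)$ or $(a,g)$ to an atom or identity. This is exactly a morphism $\A\boxtimes\B\to\C$ of $\F$.

For part (2), we have $\F(\A,\{\B,Q\C\})\cong\GCat(\A\boxtimes\B,\C)$. Take $\A=\one$ and then $\A=\mathbf 2$, the free arrow. This shows that the vertices and edges of $\{\B,Q\C\}$ are precisely the $\Gray$-functors $\B\to\C$ and the semi-strict transformations between them. The counit $\varepsilon$ is bijective on $2$-cells and $3$-cells with given boundary, so it induces bijections on trimodifications and perturbations.
\end{proof}

In particular, $\FCat$ is locally presentable \cite{KL}.

\subsection{Compatibility with a model structure}

\begin{theorem}\label{model}
There is a combinatorial symmetric monoidal model structure on $(\F,\boxtimes,\one)$ whose weak equivalences are the triequivalences. The inclusion $\F\to\GCat$ is a left Quillen equivalence.
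\end{theorem}

\begin{proof}
Let $I$ consist of $\emptyset\to\one$ and $\one+\one\to\mathbf 2$, together with three maps for each $m,n\geq0$. Starting from the free category on two parallel paths of lengths $m$ and $n$, these three maps respectively
\begin{itemize}
\item adjoin a $2$-cell between the two paths,
\item adjoin a $3$-cell between two such $2$-cells, and
\item identify two such $3$-cells.
\end{itemize}
Members of $I$ are cofibrations of $\GCat$, and their domains are $I$-cell complexes. A morphism of $\F$ is $I$-injective exactly when it is cartesian, surjective on objects, full on the graph of atoms and identities, and full on $2$-cells. Such a morphism is a trivial fibration of $\Gray$-categories.

The inclusion is cocontinuous. So the triequivalences in $\F$ form an accessible class, and those which are $I$-cofibrations are closed under pushout and transfinite composition. Smith's theorem \cite[Theorem 1.7]{Beke} now gives a model structure with generating cofibrations $I$. The inclusion preserves cofibrations and creates weak equivalences, and the counit $\varepsilon$ is always a triequivalence. Hence the inclusion is a left Quillen equivalence.

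Let $i,j\in I$. By Proposition \ref{tensor}(1), the pushout-product of $i$ and $j$ is given on underlying sesquicategories by freely adjoining objects, atoms and $2$-cells. It lifts against any $I$-injective map: lift these generators in order of dimension, and then apply Remark \ref{principle}. So pushout-products of cofibrations are cofibrations.

Now let $i$ be a trivial cofibration and let $j:\B\to\B'$ be in $I$. By Theorem \ref{closed}(1), both $i\boxtimes\B$ and $i\boxtimes\B'$ are triequivalences. The first is a cofibration because $\B$ is cofibrant. So its pushouts are trivial cofibrations, and the pushout-product of $i$ and $j$ is trivial by two-out-of-three. Finally, $\one$ is cofibrant.
\end{proof}

\section{Comparison with the Bourke--Lobbia skew structure}\label{sec:skew}

\subsection{The two tensor products}

For $\A,\B\in\F$, the universal atomic binary map gives a $\Gray$-functor $q:\A\osh\B\to\A\boxtimes\B$. The next proof uses the strictification of transformations from \cite[Proposition 4.3.2]{MirandaStrict}, in a form which needs only the $1$-cells to be free.

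\begin{proposition}\label{section}
The map $q$ has a section $s$, natural in $\A,\B\in\F$. This section freely adjoins an isomorphic copy of $\rho_{f,g}$ and of $\rho^*_{f,g}$, for each atom $f$ and each path $g$ of length at least two. Hence $\A\osh\B$ lies in $\F$, the maps $s$ and $q$ are bijective on objects and $1$-cells, and $s$, $q$ and $\pi:\A\osh\B\to\A\times\B$ are triequivalences.
\end{proposition}

\begin{proof}
Let $p$ be a unital transformation between $\Gray$-functors out of $\B$. For a path $g$, let $p'_g$ be the composite of the adjoint equivalences of $p$ at the atoms of $g$. Let $\theta_g:p'_g\cong p_g$ be the iterated compositor, which is well defined by the associativity and unit laws. Transporting $p$ along the $\theta_g$ gives a semi-strict transformation $p'$, and an invertible trimodification $\theta:p'\Rightarrow p$ with identity $2$-cell components.

Conversely, start from a semi-strict $p'$ and arbitrary isomorphic copies of $p'_g$ and $(p'_g)^*$, for each $g$ of length at least two. Transport gives a unital $p$. The two constructions are mutually inverse, where the isomorphism of right adjoints corresponds to $\theta_g$ under mates.

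Given a binary map $F$, apply this to $Ff$ for each atom $f$, obtaining $\theta_f:F'f\Rightarrow Ff$. Any interchanger involving $\theta_f$ has identity components, and so is an identity. Therefore $\theta$ extends unambiguously to paths in $\A$, and conjugating by it extends $F'$ to a $\Gray$-functor $\A\to\Ps(\B,\C)$. The same conjugation recovers $F$ from $F'$ and the chosen copies.

So binary maps correspond to atomic binary maps equipped with the stated copies. This correspondence is natural in $\C$, and $F\mapsto F'$ commutes with restriction along morphisms of $\F$. If $F$ is atomic then $F'=F$, so $qs=1$. Freely adjoining isomorphic copies of $2$-cells is a trivial cofibration in $\GCat$. The remaining claims follow from Proposition \ref{tensor}.
\end{proof}

The left-sharp structure therefore restricts to $\F$. To compare the enriched categories we need a path object.

Let $P\A$ have the objects and $1$-cells of $\A$. Its $2$-cells are the invertible $3$-cells $\phi_0\cong\phi_1$ of $\A$, and its $3$-cells are commutative squares. Selecting $\phi_0$ or $\phi_1$ gives triequivalences $e_0,e_1:P\A\to\A$. The functor $P$ preserves products and triequivalences, and restricts to $\F$.

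Since $\pi:\A\osh\B\to\A\times\B$ is cartesian, there is a unique $\Gray$-functor
$$\kappa:P\A\osh P\B\to P(\A\osh\B)$$
over $P\A\times P\B$ such that $e_0\kappa=e_0\osh e_0$ and $e_1\kappa=sq(e_1\osh e_1)$. By uniqueness it is natural in $\A,\B\in\F$.

\begin{lemma}\label{lax}
The maps $q$ and $s$ are lax monoidal structures on the identity functors $(\F,\boxtimes)\to(\F,\osh)$ and $(\F,\osh)\to(\F,\boxtimes)$ respectively. The map $\kappa$ is a lax monoidal structure on $P:(\F,\osh)\to(\F,\osh)$.
\end{lemma}

\begin{proof}
When one factor is $\one$, the projections are invertible, and all three maps are the canonical identifications. This gives the unit axioms. It also gives the associativity axioms whenever one of the three variables is $\one$.

In general, each associativity axiom compares two natural maps out of a left-bracketed triple tensor product. By Propositions \ref{tensor}(1) and \ref{section}, each generator of the underlying sesquicategory of this product involves only an object from at least one factor. So it comes from a case in which that variable is $\one$, and the two maps agree on $2$-cells. By naturality they also agree after each of the three projections. The joint projection out of their codomain is cartesian, so Remark \ref{principle} applies.
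\end{proof}

\subsection{The enriched categories}

Change of base along $q$ gives a functor $q_*:\FCat\to\LS$, through which we regard $\F$-categories as left-sharp $4$-categories. Their compositions are atomic, so they are enriched over the closed structure of \cite{Miranda}.

The right adjoint $Q$ of the strict monoidal inclusion $(\F,\osh)\to(\GCat,\osh)$ is lax monoidal, and the unit and counit are monoidal. Let $M:\LS\to\FCat$ be change of base along $Q$ followed by change of base along $s$.

\begin{proposition}\label{leftsharp}
The functor $q_*$ is a homotopy equivalence with inverse $M$. If $\sC$ is a $4$-tas, then $q_*M\sC=Q\sC$.
\end{proposition}

\begin{proof}
Let $\sC$ be left-sharp, and let $m$ be the composition of $Q\sC$. Then $q_*M\sC$ has the same homs as $Q\sC$, and composition $msq$. By Lemma \ref{lax} and the definition of $\kappa$, there are natural weak equivalences
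$$\sC\xleftarrow{\ \varepsilon\ }Q\sC\xleftarrow{\ e_0\ }PQ\sC\xrightarrow{\ e_1\ }q_*M\sC.$$
For an $\F$-category $\sD$ we have $s_*q_*\sD=\sD$, since $qs=1$. So the unit of $Q$ gives a natural weak equivalence $\sD\to Mq_*\sD$.

If $\sC$ is a $4$-tas then so is $Q\sC$, because $\varepsilon$ is bijective on $2$-cells and $3$-cells with given boundary. In that case $m$ factors through $q$, so $msq=m$.
\end{proof}

\section{Semi-strictification of weak $4$-categories}\label{sec:strict}

\subsection{Nerves and computads}

The unit of $\boxtimes$ is terminal. So an $\F$-category $\sC$ has a \emph{nerve}
$$N\sC(x_0,\dots,x_n)=\sC(x_{n-1},x_n)\boxtimes\dots\boxtimes\sC(x_0,x_1),$$
on which active maps act by composition and identities, and inert maps act by projection. By Theorem \ref{closed}(1) it is a Segal category. The \emph{underlying weak $4$-category} of a left-sharp $4$-category $\sC$ is $NM\sC$.

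We identify sesquicategories with chaotic $\Gray$-categories. By Proposition \ref{tensor}, $|-|$ then preserves $\boxtimes$.

\begin{definition}\label{computad}
A \emph{computad} $G$ on a set $S$ has generators of dimensions $0$, $1$ and $2$, each going from some $x\in S$ to some $y\in S$. A \emph{string} is a composable sequence $c_\ell\cdots c_1$ of generators, with $\ell\geq 0$. Its \emph{degree} is the sum of their dimensions. We consider only strings of degree at most two. A string containing two $1$-generators is counted twice, once plain and once starred.

For $k=1,2$, each $k$-generator from $x$ to $y$ is equipped with a source and a target. These are parallel $(k-1)$-cells of the sesquicategory $G^*(x,y)$, which is freely generated in each dimension $k$ by the strings of degree $k$ from $x$ to $y$. The boundaries of strings are as follows, where $v,v',v''$ have degree zero.
\begin{itemize}
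\item For a single generator $c$ of positive dimension, the boundary of $v'cv$ is that of $c$, with $v'$ and $v$ concatenated onto each object or atom.
\item The string $v''g'v'gv$ goes from the path `$g$ then $g'$' to the path `$g'$ then $g$'. Its starred copy goes in the opposite direction.
\end{itemize}
Morphisms of computads send generators to generators, preserving dimensions and boundaries.
\end{definition}

Concatenation makes $G^*$ an $\F$-category with chaotic homs. For strings $t',t$ of degree one, composition sends $\rho_{t',t}$ to $t't$, and sends $\rho^*_{t',t}$ to its starred copy.

By the proof of Theorem \ref{closed}, the sesquicategory $NG^*(x_0,\dots,x_n)$ is free. Its generating $k$-cells are the strings of degree $k$ cut into $n$ consecutive, possibly empty, blocks with endpoints $x_0,\dots,x_n$. For a string $t$ of length $\ell$, write $\langle t\rangle$ for $t$ cut into single letters. The following two facts are immediate.
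\begin{itemize}
\item[(N1)] Each generator is $\beta^*\langle t\rangle$ for a unique string $t$ and a unique active $\beta:[n]\to[\ell]$.
\item[(N2)] Each outer face $d_0\langle t\rangle$ or $d_\ell\langle t\rangle$ is either $\langle t'\rangle$, for a shorter string $t'$ of the same degree, or an identity on a cell of lower dimension.
\end{itemize}

A \emph{presentation} $(G,X,u)$ consists of a computad $G$ and a Segal category $X$ on the same set, with a natural transformation $u:NG^*\to|X|$. It is \emph{full} if each $G^*(x,y)\to|X(x,y)|$ is surjective on objects and full on $1$-cells and $2$-cells. A morphism of presentations is a compatible pair of morphisms $G\to G'$ and $X\to X'$.

\begin{proposition}\label{realise}
A presentation functorially determines an $\F$-category $\sR=\sR(G,X,u)$ with $|\sR|=G^*$, and an extension of $u$ to a morphism $N\sR\to X$. This morphism is a weak equivalence if the presentation is full.
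\end{proposition}

\begin{proof}
Define $\sR(x,y)$ by pulling back $3$-cells along $G^*(x,y)\to|X(x,y)|$. If the presentation is full, then $\sR(x,y)\to X(x,y)$ is a trivial fibration.

Put $Y(x_0,\dots,x_n)=\sR(x_{n-1},x_n)\boxtimes\dots\boxtimes\sR(x_0,x_1)$. Both this $\Gray$-category and $X(x_0,\dots,x_n)$ are cartesian over $\prod X(x_{i-1},x_i)$. So $u$ extends uniquely to a cartesian $\Gray$-functor $Y(x_0,\dots,x_n)\to X(x_0,\dots,x_n)$ over that product. By Remark \ref{principle}, each simplicial operator of $NG^*$ extends uniquely to $Y$ over the corresponding operator of $X$. These extensions are functorial, and the inert ones are the projections.

Define composition and identities in $\sR$ by the active maps $[1]\to[2]$ and $[1]\to[0]$. Any active operator of $Y$ is the tensor product of the operators for its blocks, since the two agree on $2$-cells and after each projection. The simplicial identities therefore give the associativity and unit laws, and $Y=N\sR$. Functoriality follows from the same uniqueness.
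\end{proof}

\begin{lemma}\label{resolution}
Each $\F$-category $\sC$ functorially determines a full presentation $(G_\sC,N\sC,u)$ and a weak equivalence $\Gamma\sC\to\sC$ of $\F$-categories, where $\Gamma\sC=\sR(G_\sC,N\sC,u)$.
\end{lemma}

\begin{proof}
We build $G=G_\sC$ and an $\F$-functor $e:G^*\to|\sC|$ one dimension at a time.
\begin{itemize}
\item The $0$-generators are the objects of the homs of $\sC$.
\item A $1$-generator is a parallel pair $v,v'$ of strings of degree zero, together with an atom or identity $ev\to ev'$.
\item A $2$-generator is a parallel pair $w,w'$ of $1$-cells, together with a $2$-cell $ew\Rightarrow ew'$.
\end{itemize}
On a string, $e$ is defined by applying the iterated composition of $\sC$ to the cell of the tensor product named by its letters. On homs, $e$ is surjective on objects and full on $2$-cells. It is full on $1$-cells because every atom in a path can be lifted, and so can an identity. Take $u=Ne$.

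By Remark \ref{principle}, the morphism $N\Gamma\sC\to N\sC$ of Proposition \ref{realise} is given by tensor products of the maps on homs. So those maps form an $\F$-functor.
\end{proof}

\subsection{From Segal categories to $\F$-categories}

For $n\geq2$, the \emph{matching maps} of $X$ are
$$X(x_0,\dots,x_n)\to X(x_0,\dots,x_{n-1})\times_{X(x_1,\dots,x_{n-1})}X(x_1,\dots,x_n).$$
Call $X$ \emph{algebraic} if it has a chosen solution to each lifting problem of a generating cofibration of $\GCat$ against a matching map. In particular, given a $k$-cell of the codomain and a lift of its boundary, there is a chosen lift of the cell. Proposition \ref{algebraic} provides a natural weak equivalence $X\to LX$, where $L$ takes values in algebraic Segal categories and morphisms preserving the chosen lifts.

\begin{proposition}\label{extend}
Let $(G,X,u)$ be a presentation with $X$ algebraic. Then there is a full presentation $(G^+,X,u^+)$ with $G\subseteq G^+$ and $u^+$ extending $u$. This extension is functorial in morphisms of presentations which preserve the chosen lifts.
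\end{proposition}

\begin{proof}
We proceed by induction on $k=0,1,2$. Suppose that $G^+$ and $u^+$ have been defined in dimensions below $k$, and that $u^+$ is natural there. Adjoin a new $k$-generator for each parallel pair of $(k-1)$-cells of $(G^+)^*(x,y)$ and each $k$-cell of $X(x,y)$ between their images. For $k=0$ this means one generator for each object of $X(x,y)$. This ensures fullness.

For each string $t$ of degree $k$ and length $\ell$, we define a $k$-cell $u^+\langle t\rangle$ by induction on $\ell$, subject to two conditions.
\begin{enumerate}
\item[(i)] Its boundary is the image under $u^+$ of the boundary of $\langle t\rangle$.
\item[(ii)] Its outer faces are the images under $u^+$ of the outer faces of $\langle t\rangle$.
\end{enumerate}
If all the letters of $t$ lie in $G$, take $u\langle t\rangle$. If $t$ is a single new generator, take the cell which names it. Condition (ii) is then vacuous, since each $X(x)$ is terminal.

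In the remaining case $\ell\geq2$. By (N2), the images of both outer faces have already been defined. They agree on their common face, by (ii) for shorter strings and by naturality in lower dimensions. So they form a $k$-cell of the codomain of the matching map. The boundary prescribed by (i) lifts the boundary of this cell, again by naturality in lower dimensions. Let $u^+\langle t\rangle$ be the chosen lift.

Using (N1), put $u^+(\beta^*\langle t\rangle)=\beta^*u^+\langle t\rangle$. This respects boundaries by (i), so it extends freely to all $k$-cells. It commutes with active operators by construction. For a general operator $\gamma$, factor $\beta\gamma=\iota\beta'$ with $\iota$ inert and $\beta'$ active. Iterating (ii) gives $u^+\iota^*\langle t\rangle=\iota^*u^+\langle t\rangle$. Hence
$$u^+(\gamma^*\beta^*\langle t\rangle)=\beta'^*u^+\iota^*\langle t\rangle=\beta'^*\iota^*u^+\langle t\rangle=\gamma^*u^+(\beta^*\langle t\rangle).$$
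So $u^+$ is natural in dimension $k$.

A morphism of presentations preserving the chosen lifts sends old generators to old ones and new generators to new ones. It therefore respects each clause of the construction.
\end{proof}

\begin{proposition}\label{nerve}
The functor $N:\FCat\to\Seg$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
The computad $\emptyset$ with no generators has a unique presentation in any Segal category on the same set. Put $RX=\sR(\emptyset^+,LX,u^+)$. Propositions \ref{realise} and \ref{extend} give natural weak equivalences $NRX\to LX\leftarrow X$. In particular, $R$ preserves weak equivalences.

For an $\F$-category $\sC$, compose the presentation of Lemma \ref{resolution} with $N\sC\to LN\sC$, and apply Proposition \ref{extend}. The inclusion $\emptyset\to G_\sC$ is a morphism of presentations in $LN\sC$. We obtain natural $\F$-functors
$$\sC\longleftarrow\Gamma\sC\longrightarrow\sR(G_\sC^+,LN\sC,u^+)\longleftarrow RN\sC.$$
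The first is a weak equivalence by Lemma \ref{resolution}. The homs of the last three terms map compatibly to those of $LN\sC$ by triequivalences. So the other two are weak equivalences as well.
\end{proof}

\subsection{From $\F$-categories to $4$-teisi}

\begin{proposition}\label{tas}
For an $\F$-category $\sC$, put $\sT=\Gamma\sC$. There is a natural weak equivalence of $\F$-categories $\sT\to\overline{\sT}$ such that $\overline{\sT}$ is a $4$-tas. Every functor of left-sharp $4$-categories from $\sT$ to a $4$-tas factors uniquely through it.
\end{proposition}

\begin{proof}
Let $\Theta(x,z)$ be the congruence on $\sT(x,z)$ generated by the images of $\Theta_{\sT(y,z),\sT(x,y)}$ under composition, for all $y$.

\emph{Thinness.} The sesquicategory $|\sT(x,z)|$ is free. Among its generating $2$-cells are the strings with two $1$-generators, plain and starred, and these go between paths of length two. Cutting such a string anywhere between its two $1$-generators exhibits the pair as the image of $\rho\dashv\rho^*$ under composition.

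The resulting unit and counit do not depend on the cut. Indeed, for two different cuts both come from a triple tensor product, where they are parallel $3$-cells lying over identities in the cartesian product. So Proposition \ref{thin} applies to these pairs. The thin congruence it provides contains $\Theta(x,z)$, which is therefore thin. Put $\overline{\sT}(x,z)=\sT(x,z)/\Theta(x,z)$. By Lemma \ref{quotient}, the quotient map is a trivial fibration lying in $\F$.

\emph{Composition.} Tensor products of morphisms of $\F$ preserve the congruences $\Theta_{\A,\B}$. By associativity in $\sT$, composing on either side with an object of a hom therefore preserves the congruences $\Theta(x,z)$.

Consequently the binary map $\sT(y,z)\to\Ps(\sT(x,y),\overline{\sT}(x,z))$ sends $\Theta(y,z)$ to perturbations with identity components. These are identities, so the map factors through $\overline{\sT}(y,z)$, and it remains atomic. By the symmetry of $\boxtimes$, it also factors through the quotient in the other variable. This defines composition in $\overline{\sT}$.

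Any $\boxtimes$-product or $\osh$-product of the quotient maps is surjective on the generators of the underlying sesquicategory. It is also cartesian, so it is surjective on all cells. Hence the enriched category axioms descend to $\overline{\sT}$. By construction and Proposition \ref{tensor}(2), its compositions are Crans maps. The construction is natural because $\F$-functors preserve the congruences $\Theta(x,z)$.

\emph{Factorisation.} Let $H:\sT\to\sD$ be a functor into a $4$-tas. Then $Hm=m(H\osh H)$ is a Crans map. By Proposition \ref{tensor}(2), $H$ sends each $\Theta(x,z)$ to identities. The induced maps on quotients preserve composition, by the surjectivity just noted.
\end{proof}

\begin{theorem}\label{main}
The functors
$$\Tas\hookrightarrow\LS\xleftarrow{\ q_*\ }\FCat\xrightarrow{\ N\ }\Seg$$
are homotopy equivalences. In particular:
\begin{enumerate}
\item Every weak $4$-category is joined by a natural zigzag of weak equivalences to the nerve of an $\F$-category which is a $4$-tas. This $4$-tas is enriched over the semi-strictly generated closed structure.
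\item Every left-sharp $4$-category is joined to a $4$-tas by a natural zigzag of weak equivalences in $\LS$. This applies to every category enriched over the semi-strictly generated closed structure.
\end{enumerate}
\end{theorem}

\begin{proof}
The functors $q_*$ and $N$ were treated in Propositions \ref{leftsharp} and \ref{nerve}. For $\sC\in\LS$, put $K\sC=\overline{\Gamma M\sC}$. The zigzag of Proposition \ref{leftsharp}, followed by
$$M\sC\longleftarrow\Gamma M\sC\longrightarrow K\sC,$$
joins $\sC$ naturally to $K\sC$ in $\LS$. This proves part (2), and shows that $K$ preserves weak equivalences.

If $\sC$ is a $4$-tas then $q_*M\sC=Q\sC$, so there is a weak equivalence $\Gamma M\sC\to\sC$. By Proposition \ref{tas} it factors through a natural weak equivalence $K\sC\to\sC$ in $\Tas$. So $K$ is a homotopy inverse to the inclusion.

For part (1), use the zigzag $X\to LX\leftarrow NRX\leftarrow N\Gamma RX\to N\overline{\Gamma RX}$.
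\end{proof}

Homotopy $4$-types are the weak $4$-categories in which all cells are invertible up to equivalence \cite{GH}. So every homotopy $4$-type is modelled by a $4$-tas.

\subsection{Braided $\Gray$-monoids}

A left-sharp $4$-category with one object and one $1$-cell is a braided $\Gray$-monoid, in the sense of \cite{CransCentres}, in which the hexagonator for a product in the first variable is an identity; see \cite{BL3} and \cite[Section 6]{Miranda}. Functors between these are strict braided monoidal $2$-functors. In a $4$-tas of this kind, the other hexagonator is also an identity and the braiding is strictly invertible.

\begin{corollary}\label{braided}
Every braided monoidal bicategory is braided monoidally biequivalent to a braided $\Gray$-monoid whose braiding is strictly invertible and whose two hexagonators are both identities.
\end{corollary}

\begin{proof}
Every braided monoidal bicategory is braided monoidally biequivalent to a braided $\Gray$-monoid whose first hexagonator is an identity. This is \cite[Theorem 27]{Gurski} combined with \cite[Theorem 18]{BN}, as corrected in \cite[Section 3.2]{CransCentres}. Regard the latter as a left-sharp $4$-category with one object $x$, and apply Theorem \ref{main}(2).

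In each term $\sD$ of the zigzag, replace $\sD(x,x)$ by its full sub-$\Gray$-category on the identity $1_x$. This is closed under composition and preserved by functors. Weak equivalences restrict to biequivalences between the $2$-categories $\sD(x,x)(1_x,1_x)$. We obtain a zigzag of strict braided monoidal biequivalences ending at a $4$-tas.
\end{proof}

In \cite[Theorem 6.0.2]{Miranda}, the second hexagonator is trivial only on a generating class of objects. Verdon \cite[Theorem 2.23]{Verdon} has a related result on trivial hexagonators for computadic braided monoidal bicategories.

\section{Conclusion}

Keeping the decompositions in the semi-strictly generated hom produces a base $\F$ with the two properties that make $\Gray$ useful. It is a symmetric monoidal closed model category, and its enriched categories capture all weak $4$-categories. The interchange relations in Crans's tensor product prevent it from being closed. However, they generate a thin congruence on free objects, so they can be imposed afterwards at no homotopical cost.

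Two comparisons are not made here. The first is with algebraic tetracategories. The second concerns categories enriched over $[-,?]_{\mathrm{ssg}}$. We have shown that they represent every weak $4$-category, and that each is equivalent to a $4$-tas. The zigzag in Theorem \ref{main}(2) may leave this class, however, so we do not identify the localisation of the class taken on its own.

\section{Appendices}\label{sec:app}

\subsection{Algebraic Segal categories}

\begin{proposition}\label{algebraic}
There is a functor $L$ from $\Seg$ to the category of algebraic Segal categories and morphisms preserving chosen lifts, together with a natural weak equivalence $j:X\to LX$.
\end{proposition}

\begin{proof}
Fix $S$ and work in $[\Delta_S^{\mathrm{op}},\GCat]$. For each sequence $(x_0,\dots,x_n)$ with $n\geq2$, consider the inclusion of the union of the two outer faces into the representable presheaf. Let $J$ consist of the pushout-products of these inclusions with the generating cofibrations of $\GCat$. An algebraic structure is then a choice of fillers against $J$.

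By \cite{Garner}, there is a free diagram $LX$ with chosen fillers on any $X$, and the unit $j$ has the left lifting property against $J$-injective maps. Restriction along a function $S\to S'$ preserves chosen fillers, so the universal property makes $L$ functorial in $S$ as well.

The members of $J$ are invertible at each one-term sequence, so each $LX(x)$ is terminal. The matching maps of $LX$ are trivial fibrations. By induction on $n$, so are its Segal maps. Thus $LX$ is a Segal category.

To see that $j$ is a weak equivalence, use the injective model structure. Call a diagram \emph{good} if it is fibrant and levelwise equivalent to a Segal category. For a good diagram, the codomain of each matching map is a homotopy pullback, so the matching maps are triequivalences by the Segal condition. It follows that a fibration between good diagrams is $J$-injective: its relative matching maps are fibrations, and they are triequivalences by two-out-of-three.

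Choose trivial cofibrations $i:X\to Z$ and $i':LX\to Z'$ into good diagrams, and a map $j':Z\to Z'$ with $j'i=i'j$. The map $i'j$ lifts against all fibrations between good diagrams. So there is $r:Z'\to Z$ with $ri'j=i$. Since $rj'i=i$, the map $rj'$ is a weak equivalence.

The maps $j'r$ and $1_{Z'}$ agree after restriction along $i'j$. Lifting against the path fibration over $Z'\times Z'$ shows that they are right homotopic, so $j'r$ is a weak equivalence too. By two-out-of-six $j'$ is a weak equivalence, and hence so is $j$.
\end{proof}

\subsection{Segal categories as enriched $\infty$-categories}

\begin{remark}\label{infinity}
Haugseng's rectification theorem \cite{Haugseng} says that categories enriched in a left proper, tractable monoidal model category satisfying the monoid axiom model the $\infty$-categories enriched in its localisation. It applies to $\mathbf{Cat}$ and, by \cite{Lack2}, to $\Gray$, whose tensor product is equivalent to the cartesian one. So $\GCat$ presents the $\infty$-category $\mathrm{Cat}_3$ of weak $3$-categories of \cite{GH}.

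By \cite[Proposition 1.3.4.25]{Lurie}, $[\Delta_S^{\mathrm{op}},\GCat]$ presents the $\infty$-category of functors $\Delta_S^{\mathrm{op}}\to\mathrm{Cat}_3$. The diagrams which satisfy the Segal condition and have each $X(x)$ contractible present the categorical algebras in $\mathrm{Cat}_3$ with set of objects $S$. Every weak $4$-category of \cite{GH} is the completion of such an algebra.

Requiring $X(x)$ to be terminal does not change this homotopy theory. A choice of points in the contractible $X(x)$ is homotopically unique, so we may work with pointed diagrams. Among these, the diagrams with each $X(x)$ terminal are coreflective, the coreflection taking the fibres of $X(x_0,\dots,x_n)\to\prod X(x_i)$. For injectively fibrant $X$ these maps are fibrations with contractible base, so the counit is a weak equivalence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} J. Baez and M. Neuchl, \emph{Higher-dimensional algebra I: braided monoidal $2$-categories}, Adv. Math. 121 (1996).

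\bibitem{BB} M. Batanin and C. Berger, \emph{The lattice path operad and Hochschild cochains}, Contemp. Math. 504 (2009).

\bibitem{Beke} T. Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000).

\bibitem{Bird} G. Bird, \emph{Limits in $2$-categories of locally presented categories}, PhD thesis, University of Sydney, 1984.

\bibitem{BGObstruction} J. Bourke and N. Gurski, \emph{A cocategorical obstruction to tensor products of Gray-categories}, Theory Appl. Categ. 30 (2015).

\bibitem{BGFactorisation} J. Bourke and N. Gurski, \emph{The Gray tensor product via factorisation}, Appl. Categ. Structures 25 (2017).

\bibitem{BL1} J. Bourke and G. Lobbia, \emph{A skew approach to enrichment for Gray-categories}, Adv. Math. 434 (2023); corrected version arXiv:2212.12358.

\bibitem{BL2} J. Bourke and G. Lobbia, \emph{The symmetric skew monoidal structure of Gray-categories}, arXiv:2610.31410.

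\bibitem{BL3} J. Bourke and G. Lobbia, \emph{Semi-strict $4$-categories as enriched categories}, arXiv:2610.31448.

\bibitem{Campbell} A. Campbell, \emph{A convenient model category for bicategories}, arXiv:2606.03200.

\bibitem{CH} C. Chanavat and A. Hadzihasanovic, \emph{Semi-strictification of $(\infty,n)$-categories}, arXiv:2507.00146.

\bibitem{CransCentres} S. Crans, \emph{Generalized centers of braided and sylleptic monoidal $2$-categories}, Adv. Math. 136 (1998).

\bibitem{CransTensor} S. Crans, \emph{A tensor product for Gray-categories}, Theory Appl. Categ. 5 (1999).

\bibitem{CransTas} S. Crans, \emph{On braidings, syllapses and symmetries}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 41 (2000).

\bibitem{FM} S. Forest and S. Mimram, \emph{Rewriting in Gray categories with applications to coherence}, Math. Structures Comput. Sci. 32 (2022).

\bibitem{Garner} R. Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures 17 (2009).

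\bibitem{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem{Gohla} B. Gohla, \emph{Mapping spaces of Gray-categories}, Theory Appl. Categ. 29 (2014).

\bibitem{GPS} R. Gordon, A. J. Power and R. Street, \emph{Coherence for tricategories}, Mem. Amer. Math. Soc. 117 (1995).

\bibitem{Gurski} N. Gurski, \emph{Loop spaces, and coherence for monoidal and braided monoidal bicategories}, Adv. Math. 226 (2011).

\bibitem{Haugseng} R. Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

\bibitem{KL} G. M. Kelly and S. Lack, \emph{$\mathcal V$-Cat is locally presentable or locally bounded if $\mathcal V$ is so}, Theory Appl. Categ. 8 (2001).

\bibitem{Lack2} S. Lack, \emph{A Quillen model structure for $2$-categories}, K-Theory 26 (2002).

\bibitem{Lack3} S. Lack, \emph{A Quillen model structure for Gray-categories}, J. K-Theory 8 (2011).

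\bibitem{Lurie} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Miranda} A. Miranda, \emph{A semi-strictly generated closed structure on Gray-Cat}, arXiv preprint, November 2023.

\bibitem{MirandaStrict} A. Miranda, \emph{Strictifying operational coherences and weak functor classifiers in low dimensions}, arXiv:2307.01498.

\bibitem{MirandaThesis} A. Miranda, \emph{Topics in low dimensional higher category theory}, PhD thesis, Macquarie University.

\bibitem{Simpson} C. Simpson, \emph{Homotopy theory of higher categories}, Cambridge University Press, 2012.

\bibitem{Verdon} D. Verdon, \emph{Coherence for braided and symmetric pseudomonoids}, arXiv:1705.09354.

\end{thebibliography}

\end{document}
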